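\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\def\kk{\mathbf{k}}
\def\sll{\mathfrak{s}}
\def\EE{\mathcal{E}}
\def\ad{\mathop{\rm ad}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Power subgroups of locally finite Engel $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abdollahi and Traustason left open the least $f$ such that $G^{p^f}$ is nilpotent for
every locally finite $n$-Engel $p$-group $G$. We prove that $f=r$ if
$p^{r-1}<n\leq p^r$ and $r\geq 2$, with at most $\max(p,3)$ possible exceptions $n$ in
each such interval.
\end{abstract}

\section{Introduction}
\hspace{\parindent}
Engel laws are a classical weakening of nilpotency. A group $G$ is called
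{\it $n$-Engel} if it satisfies the identity $[x,{}_n\,y]=1$, where
$$
[x,{}_1\,y]=[x,y]=x^{-1}y^{-1}xy,\qquad [x,{}_{i+1}\,y]=[[x,{}_i\,y],y].
$$
Let $G^m$ denote the subgroup generated by all $m$-th powers in $G$. R.G.Burns and
Yu.Medvedev \cite{BM} found numbers $c=c(n)$ and $e=e(n)$ such that every finite
$n$-Engel group satisfies
\begin{equation}\label{bm}
\gamma_{c+1}(G)^e=1,\qquad \gamma_{c+1}(G^e)=1.
\end{equation}
Thus a locally finite $n$-Engel group is an extension of a nilpotent group by a group of
bounded exponent. To find the best exponent, it suffices to consider one prime at a time.

\smallskip

For $n\geq 2$, let $f(n,p)$ be the least integer $f\geq 0$ such that $G^{p^f}$ is
nilpotent for every locally finite $n$-Engel $p$-group $G$. Define $r=r(n,p)$ by
$p^{r-1}<n\leq p^r$. A.Abdollahi and G.Traustason \cite{AT} proved that
$$
f(n,p)\in\{r-1,\,r\}\ \hbox{ for odd } p,\qquad f(n,2)\in\{r-1,\,r,\,r+1\},
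$$
and left open which value is the true one. The survey \cite{Tr} describes the background.
For each prime we answer this question for all $n$ outside a set of density zero.

\begin{thm}\label{t1}
Let $r\geq 2$ and $q=p^{r-1}$. Then $f(n,p)=r$ in each of the following cases:

(i) $p\in\{2,3\}$ and $q+4\leq n\leq p^r$;

(ii) $p\geq 5$ and $q+p+1\leq n\leq p^r$;

(iii) $p\geq 5$, $r=2$ and $p+3\leq n\leq p^2$.

\noindent
In all these cases there is a locally finite $n$-Engel $p$-group $G$ for which $G^q$ is
not even soluble.
\end{thm}

Earlier work related to $f(n,p)$ is of two kinds. Upper estimates, such as those of
\cite{BM,AT,CT}, rest on E.Zelmanov's theorems on Engel Lie algebras and on the
restricted Burnside problem.

Lower estimates need non-nilpotent examples. Soluble ones come from wreath products and
from modules over commutative nil rings; see \cite{GL}. Insoluble ones are harder to
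find. S.Bachmuth, H.Mochizuki and D.Walkup \cite{BMW} constructed an insoluble locally
finite group of exponent 5. Yu.Razmyslov \cite{R1} constructed insoluble locally finite
$(p-2)$-Engel groups of exponent $p$ for all $p\geq 5$, and later insoluble groups of
exponents 4 and 9 \cite{R2}. M.Quick \cite{Q} observed that the variety of 4-Engel groups
of exponent 4 is insoluble, so that $f(4,2)\geq 2$.

\medskip

We give estimates of both kinds. Our upper estimate removes the third possible value
at $p=2$.

\begin{thm}\label{t2}
Let $p$ be any prime and $n\leq p^r$. If $G$ is a locally finite $n$-Engel $p$-group, then
$G^{p^r}$ is nilpotent of class bounded in terms of $n$. In particular,
$f(n,2)\leq r(n,2)$.
\end{thm}

For odd $p$ this is the theorem of \cite{AT}. Our proof is short and does not distinguish
between the primes.

For the lower estimate with $p\geq 5$, we take a Razmyslov type group with coefficients in
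a Grassmann algebra, and extend it by automorphisms built from the odd derivations of this
algebra. These automorphisms make the $q$-th powers nontrivial, and they add little to the
Engel length because odd elements have square zero. Grassmann algebras with derivations
are a known source of counterexamples, in particular through the work of I.Shestakov
\cite{Sh}. We obtain the Razmyslov type group from invariants of a cyclic group of order
$p$, taken modulo norms. This is an elementary form of the semisimplification that defines
the Verlinde category (see \cite{Os}), and no category theory is needed below.

\smallskip

The estimates of \cite{AT} place the sum $\sum_{p\leq n}f(n,p)\log p$ between
$(1+o(1))n$ and $(2+o(1))n$. Theorem \ref{t1} determines its asymptotics.

\begin{cor}\label{cor}
$\sum_{p\leq n}f(n,p)\log p=(2+o(1))n$ as $n\to\infty$. Consequently, every exponent
$e(n)$ that satisfies (\ref{bm}) has $\log e(n)\geq(2-o(1))n$.
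\end{cor}

We do not determine $f(n,p)$ in all cases. For $r\geq 2$, Theorem \ref{t1} omits the first
three values of $n$ after $p^{r-1}$ when $p\leq 3$, and the first $p$ values when
$p\geq 5$. For $r=2$ and $p\geq 5$ it omits only $n=p+1$ and $n=p+2$. The case $r=1$ asks
for which $p\geq n$ all locally finite $n$-Engel $p$-groups are nilpotent, and we add
nothing to what is known about it. We expect that part (iii) cannot be improved.

\begin{conj}
$f(p+1,p)=f(p+2,p)=1$ for every prime $p\geq 5$.
\end{conj}

\section{Constructions}
\hspace{\parindent}
Throughout, $\kk={\bf F}_p$ and $q\geq p$ is a power of $p$. Algebras are associative
and unital, and tensor products are over $\kk$. We write $\{X,Y\}=(\ad X)Y=XY-YX$. Put
$$
T=\kk[a_1,a_2,\ldots]/(a_1^q,a_2^q,\ldots),
$$
and let $T_+$ be the ideal generated by the $a_i$. Then $a^q=0$ for all $a\in T_+$.

\medskip
{\bf The group $G_0$.} Let $R=T[t_1,t_2,\ldots]/(t_1^2,t_2^2,\ldots)$. Denote by
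$\mathfrak b$ the ideal generated by the $t_i$, and put $\mathfrak m=T_+R+\mathfrak b$.
We have $x^q=0$ for $x\in\mathfrak m$ and $x^p=0$ for $x\in\mathfrak b$. Let
$J=E_{13}+E_{22}+E_{31}$, where the $E_{ij}$ are matrix units. Define $G_0$ as the group of
all $g\in SL_3(R)$ such that
$$
g^{\top}Jg=J,\qquad g\equiv 1\ ({\rm mod}\ \mathfrak m),\qquad
g \hbox{ is diagonal modulo } \mathfrak b.
$$
A finite subset of $G_0$ involves finitely many of the $a_i,t_i$, so $G_0$ is a locally
finite $p$-group.

\medskip
{\bf The algebra $A$.} In the constructions of $A$, $G_1$ and $G_2$ we assume $p\geq 5$.
Let $C\leq SL_2(\kk)$ be the group of order $p$ generated by $\sigma=1+E_{12}$. It acts by
conjugation on $M_2(\kk)=\kk\oplus\sll$, where $\sll=sl_2(\kk)$. The module $\sll$ is
indecomposable and is isomorphic to its dual $\sll^*$.

Put $N=1+\sigma+\cdots+\sigma^{p-1}\in\kk C$. For a $\kk C$-module $M$, the elements of
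$NM$ will be called {\it norms}. Recall that every invariant in a free $\kk C$-module is a
norm, and that the tensor product of a free module with any module is free.

Let $P$ be the commutative algebra generated by copies $\sll_1^*,\sll_2^*,\ldots$ of
$\sll^*$, subject to the relations $(\sll_j^*)^2=0$. Let $P_+$ be the ideal generated by all
the $\sll_j^*$. The group $C$ acts on $P$ and on $M_2(P)=M_2(\kk)\otimes P$. The norms form
an ideal in the algebra of invariants, and we set
$$
A=M_2(P)^C/NM_2(P).
$$
If $\EE$ is an algebra with trivial action of $C$, then $A\otimes\EE$ is the quotient of
$(M_2(P)\otimes\EE)^C$ by the norms. An invariant and its image will be denoted by the same
letter.

Fix a basis $e_1,e_2,e_3$ of $\sll$, and let $x_{j1},x_{j2},x_{j3}$ be the dual basis of
$\sll_j^*$. The matrices
$$
Z_j=x_{j1}e_1+x_{j2}e_2+x_{j3}e_3\in M_2(P)
$$
are invariant. Any product in which some $Z_j$ occurs twice is zero.

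The next fact is a special case of results of G.Almkvist and R.Fossum \cite{AF}. We
include a proof.

\begin{lem}\label{free}
The symmetric power $S^{p-2}(\sll^*)$ is a free $\kk C$-module.
\end{lem}

{\bf Proof.} Let $V$ be the natural two-dimensional module. Take two copies of $V$, with
bases $x,y$ and $x',y'$. The polynomials $xx'$, $xy'+yx'$, $yy'$ are algebraically
independent and span a module isomorphic to $S^2V\simeq\sll^*$. So $S^{p-2}(\sll^*)$ embeds
in the space of forms of bidegree $(p-2,p-2)$ that are symmetric under the exchange of the
two copies. Multiplication by the invariant $xy'-yx'$ then embeds it in
$\Lambda^2(S^{p-1}V)$. Both modules have dimension $p(p-1)/2$, so they are isomorphic.
Now $\sigma$ has a single Jordan block of size $p$ on $S^{p-1}V$, so this module is free.
Its exterior square is a direct summand of its tensor square, and hence is free too. $\Box$

\begin{lem}\label{nil}
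Let $\EE$ be an algebra with centre $Z(\EE)$ and with trivial action of $C$. If
$Y\in(\sll\otimes P\otimes Z(\EE))^C$, then
$$
u_0Yu_1Y\cdots Yu_{p-2}=0\qquad\hbox{for all } u_0,\ldots,u_{p-2}\in A\otimes\EE.
$$
\end{lem}

{\bf Proof.} Put ${\cal A}=M_2(P)\otimes\EE$ and lift the $u_i$ to invariants of ${\cal A}$.
Write $Y=\sum y_\alpha e_\alpha$, where the $y_\alpha$ are central in ${\cal A}$. Let
$x_1,x_2,x_3$ be the basis of $\sll^*$ dual to $e_1,e_2,e_3$. Since $Y$ is invariant, the
substitution $x_\alpha\mapsto y_\alpha$ commutes with $C$. Followed by multiplication, it
gives a homomorphism of modules $S^{p-2}(\sll^*)\otimes{\cal A}\to{\cal A}$. Our product is
the image of the invariant
$$
\sum_{\alpha_1,\ldots,\alpha_{p-2}}x_{\alpha_1}\cdots x_{\alpha_{p-2}}\otimes
u_0e_{\alpha_1}u_1\cdots e_{\alpha_{p-2}}u_{p-2}.
$$
By Lemma \ref{free} this invariant is a norm, and so is its image. $\Box$

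\medskip
{\bf The groups $G_1$ and $G_2$.} Let $E=E_0\oplus E_1$ be the Grassmann algebra over $T$
on odd generators $\eta_1,\eta_2,\ldots$ For $d=1,2$, let $\Lambda_d$ be obtained from $E$
by adjoining further Grassmann generators $\theta_1,\ldots,\theta_d$. Let $\partial_i$ be
the odd derivation of $\Lambda_d$ which annihilates $E$ and sends $\theta_j$ to 1 for $j=i$
and to 0 otherwise.

Denote by $\EE_d$ the algebra of operators on $\Lambda_d$ generated by the left
multiplications and the $\partial_i$. We regard $\Lambda_d$ as a subalgebra of $\EE_d$, and
let $C$ act trivially on $\EE_d$. The elements of $E_0$ are central in $\EE_d$. The elements
of $E_1$ commute with the even elements of $\EE_d$ and anticommute with the odd ones.

Let $S_d$ be the tensor product of $P$ with the even part of $\Lambda_d$; it is a
commutative algebra. Let $B_d$ be the image in $A\otimes\Lambda_d$ of the group
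$$
\{\gamma\in SL_2(S_d)^C\ |\ \gamma\equiv 1\ ({\rm mod}\ P_+S_d)\}.
$$
Let $D_d$ be the group of those automorphisms of $\Lambda_d$ which fix $E$ and have the
form
$$
\begin{array}{lll}
d=1:&\theta_1\mapsto(1+a)\theta_1+\xi,& a\in T_+,\ \xi\in E_1;\\[1mm]
d=2:&\theta_1\mapsto\theta_1+\xi_1,\ \ \theta_2\mapsto\theta_2+\xi_2,& \xi_1,\xi_2\in E_1.
\end{array}
$$
As operators, these automorphisms are equal to
\begin{equation}\label{delta}
1+(a\theta_1+\xi)\partial_1\qquad\hbox{and}\qquad(1+\xi_1\partial_1)(1+\xi_2\partial_2)
\end{equation}
respectively, so $D_d\subset\EE_d$. Since $\delta\lambda\delta^{-1}=\delta(\lambda)$ for
$\delta\in D_d$ and $\lambda\in\Lambda_d$, the group $D_d$ normalizes $B_d$. We define
$$
G_d=B_dD_d\subset A\otimes\EE_d.
$$
If only finitely many of the generators of $P$ and $E$ are allowed, the construction gives
finite $p$-subgroups of $B_d$ and $D_d$, the second of which normalizes the first. Hence
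$G_d$ is a locally finite $p$-group.

\begin{lem}\label{tl}
Let $\gamma$ be an invariant matrix representing an element of $B_d$, and let $Y$ be its
traceless part. Then $\gamma-1$ lies in the ideal of $A\otimes\Lambda_d$ generated by $Y$.
\end{lem}

{\bf Proof.} Write $\gamma=s+Y$ with $s$ scalar. Both $s$ and $Y$ are invariant. The
equality $\det\gamma=1$ means that $s^2-1=Y^2$. As $s-1$ is nilpotent, $s+1$ is invertible,
and $\gamma-1=Y+Y^2(s+1)^{-1}$. $\Box$

\medskip

Theorem \ref{t1} will follow from Theorem \ref{t2} and the next statement.

\begin{thm}\label{main}
(i) The group $G_0$ is $(q+4)$-Engel for $p=2$ and $(q+2p-2)$-Engel for odd $p$. Its
subgroup $G_0^q$ is insoluble.

(ii) For $p\geq 5$, the group $G_1$ is $(q+p+1)$-Engel and $G_1^q$ is insoluble.

(iii) For $p\geq 5$, the group $G_2$ is $(p+3)$-Engel and $G_2^p$ is insoluble.
\end{thm}

In Section 3 we bound the Engel lengths by counting how many factors coming from one group
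element can occur in a nonzero product. In Section 4 we compute suitable powers and show
that their iterated commutators do not vanish.

\section{The Engel lengths of $G_0$, $G_1$, $G_2$}
\hspace{\parindent}
For invertible elements $w,g$ of any algebra,
$$
[w,g]-1=w^{-1}g^{-1}\{w-1,g-1\}.
$$
By induction, for every two-sided ideal $I$ we get
\begin{equation}\label{eng}
g-1\in I\quad\Longrightarrow\quad[w,{}_n\,g]-1\in I^n.
\end{equation}

\begin{prop}\label{e0}
The group $G_0$ is $(q+4)$-Engel for $p=2$ and $(q+2p-2)$-Engel for odd $p$.
\end{prop}

{\bf Proof.} Let $g=(g_{ij})\in G_0$, and let $I$ be the ideal of $R$ generated by the
entries of $g-1$. The diagonal entries of $g$ are invertible. The entries $(1,2)$ and
$(2,3)$ of the equation $g^{\top}Jg=J$ give
$$
g_{11}g_{32}+g_{21}g_{22}+g_{31}g_{12}=0,\qquad
g_{12}g_{33}+g_{22}g_{23}+g_{32}g_{13}=0.
$$
Hence $g_{32},g_{23}\in(g_{12},g_{21})$. Modulo the ideal
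$\mathfrak c=(g_{12},g_{21},g_{13},g_{31})$ the matrix $g$ is therefore diagonal. The entry
$(1,3)$ of the equation then gives $g_{11}g_{33}\equiv 1$, and $\det g=1$ gives
$g_{22}\equiv 1$. So $I=(g_{11}-1)+\mathfrak c$.

The entries $(1,1)$ and $(3,3)$ give
$$
2g_{11}g_{31}+g_{21}^2=0,\qquad 2g_{13}g_{33}+g_{23}^2=0,
$$
so for odd $p$ we have $\mathfrak c=(g_{12},g_{21})$. Thus $I$ is generated by one element
with zero $q$-th power and $m$ elements with zero $p$-th power, where $m=4$ for $p=2$ and
$m=2$ otherwise. It follows that $I^{q+m(p-1)}=0$. Now apply (\ref{eng}) to the ideal
$M_3(I)$. $\Box$

\begin{prop}\label{e1}
The group $G_1$ is $(q+p+1)$-Engel.
\end{prop}

{\bf Proof.} Let $g=\gamma\delta$, where $\gamma\in B_1$ and
$\delta=1+(a\theta_1+\xi)\partial_1$. Write the traceless part of $\gamma$ as
$Y'+\theta_1Y''$, with
$$
Y'\in(\sll\otimes P\otimes E_0)^C,\qquad Y''\in(\sll\otimes P\otimes E_1)^C.
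$$
By Lemma \ref{tl}, $g-1$ lies in the ideal $I$ of $A\otimes\EE_1$ generated by
$a,\xi,Y',Y''$.

Consider a nonzero product of these four elements and arbitrary elements of
$A\otimes\EE_1$. The central element $a$ occurs in it at most $q-1$ times, and the odd
element $\xi$ at most once. By Lemma \ref{nil}, $Y'$ occurs at most $p-3$ times. Finally,
$Y''$ occurs at most three times: its three coordinates are odd, have square zero, and can
be moved past homogeneous factors up to sign. The total is at most
$$
(q-1)+1+(p-3)+3=q+p.
$$
Hence $I^{q+p+1}=0$, and (\ref{eng}) applies. $\Box$

\begin{prop}\label{e2}
The group $G_2$ is $(p+3)$-Engel.
\end{prop}

{\bf Proof.} Let $g=\gamma\delta$, where $\gamma\in B_2$ has traceless part $Y$ and
$\delta$ is given by the second formula in (\ref{delta}). We work in the algebra
${\cal B}=A\otimes\Lambda_2$, which contains $B_2$.

The maps $\Delta_i=\xi_i\partial_i$ act on ${\cal B}$ as commuting derivations. They satisfy
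$\Delta_i^2=0$ and $\Delta_i(\xi_j)=0$. Conjugation $u\mapsto\delta^{-1}u\delta$ acts on
${\cal B}$ as $(1-\Delta_1)(1-\Delta_2)$. Assign weights to six elements of ${\cal B}$ as
follows:
$$
\begin{array}{c|c|c|c}
\hbox{element}&Y,\ \xi_1,\ \xi_2&\Delta_1Y,\ \Delta_2Y&\Delta_1\Delta_2Y\\ \hline
\hbox{weight}&1&2&3
\end{array}
$$
Let $F_m$ be the span of all products $u_0z_1u_1\cdots z_lu_l$ in which $u_i\in{\cal B}$,
the $z_i$ are taken from the table, and the sum of their weights is at least $m$. The
$F_m$ are ideals, $F_0={\cal B}$, and $F_mF_{m'}\subseteq F_{m+m'}$.

We have $\Delta_i{\cal B}\subseteq\xi_i{\cal B}\subseteq F_1$. Also, $\Delta_i$ sends each
element of the table to zero or to an element of the table of the next weight. Hence
$\Delta_iF_m\subseteq F_{m+1}$. Moreover, $\gamma-1\in F_1$ by Lemma \ref{tl}. It follows
that $g^{-1}ug-u\in F_{m+1}$ for every $u\in F_m$. In particular, for $b\in B_2$,
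\begin{equation}\label{step}
b-1\in F_m\quad\Longrightarrow\quad[b,g]-1=b^{-1}(g^{-1}bg-b)\in F_{m+1}.
\end{equation}

Next we show that $F_{p+2}=0$. The coordinates of $Y$ are even, hence central in
$M_2(P)\otimes\Lambda_2$. By Lemma \ref{nil} with $\EE=\Lambda_2$, a nonzero product
contains at most $p-3$ factors $Y$. The elements $\xi_i$ and $\Delta_iY$ are divisible by
$\xi_i$, and $\Delta_1\Delta_2Y$ is divisible by $\xi_1\xi_2$. Each $\xi_i$ can be used only
once, so the remaining factors from the table have total weight at most 4. The weight of a
nonzero product is therefore at most $p+1$.

The group $D_2$ is abelian, so $[w,g]\in B_2$ for every $w\in G_2$. Starting from
$[w,g]-1\in F_0$ and applying (\ref{step}) $p+2$ times, we obtain
$[w,{}_{p+3}\,g]=1$. $\Box$

\section{The power subgroups of $G_0$, $G_1$, $G_2$}
\hspace{\parindent}
We use two formulas. If $X$ and $X'$ each generate an ideal with square zero, then
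\begin{equation}\label{com}
[1+X,1+X']=1+\{X,X'\}.
\end{equation}
In any group,
\begin{equation}\label{pow}
(xy)^m=x\,(yxy^{-1})\cdots(y^{m-1}xy^{1-m})\,y^m.
\end{equation}
Recall also that $1+u+\cdots+u^{q-1}=(u-1)^{q-1}$ in characteristic $p$.

\begin{prop}\label{s0}
The group $H=G_0^q$ is insoluble.
\end{prop}

{\bf Proof.} Put $X_+=E_{12}-E_{23}$, $X_-=E_{21}-E_{32}$ and $X_0=E_{11}-E_{33}$. In every
characteristic,
\begin{equation}\label{so3}
\{X_+,X_-\}=X_0,\qquad\{X_0,X_+\}=X_+,\qquad\{X_-,X_0\}=X_-.
\end{equation}
The matrices $JX_\pm$ are alternating. So $1+tX_\pm\in G_0$ whenever $t\in\mathfrak b$ and
$t^2=0$.

The matrix $h={\rm diag}(u,1,u^{-1})$ with $u=1+a_i$ lies in $G_0$. It satisfies $h^q=1$
and $h^{\pm1}X_\pm h^{\mp1}=uX_\pm$. By (\ref{pow}),
$$
\bigl((1+tX_\pm)h^{\pm1}\bigr)^q=1+a_i^{q-1}tX_\pm.
$$

For a finite nonempty set $I$ of indices, put $s_I=\prod_{i\in I}a_i^{q-1}t_i$. Then
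$s_I\neq 0$ and $s_I^2=0$. The last formula shows that $1+s_IX_\pm\in H$. By (\ref{com}),
we also have $1+s_IX_0\in H$ when $|I|\geq 2$. Splitting $I$ into two parts and using
(\ref{com}) and (\ref{so3}), we find by induction on $m$ that the $m$-th derived subgroup of
$H$ contains all three elements $1+s_IX_+$, $1+s_IX_-$, $1+s_IX_0$ whenever
$|I|\geq 2^{m+1}$. $\Box$

\medskip

For $G_1$ and $G_2$ we need a way to recognize nonzero elements of $A$. Let $p\geq 5$. Call
a homomorphism of $\kk C$-modules $\Phi:\sll^{\otimes m}\to\sll$ {\it split} if it has a
right inverse which is also a homomorphism of $\kk C$-modules. We view $\Phi$ as a
multilinear map and extend it to $\sll\otimes P$.

\begin{lem}\label{split}
(i) If $\Phi$ is split and $j_1,\ldots,j_m$ are distinct, then
$\Phi(Z_{j_1},\ldots,Z_{j_m})\neq 0$ in $A$.

(ii) If $\Phi$ and $\Phi'$ are split, then so is their bracket $\{\Phi,\Phi'\}$, taken on
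disjoint sets of arguments.

(iii) The following map is split:
$$
\Psi(U_1,\ldots,U_{p-3},U)=\sum_{\pi\in{\rm Sym}(p-3)}
(\ad U_{\pi(1)})\cdots(\ad U_{\pi(p-3)})\,U.
$$
\end{lem}

{\bf Proof.} (i) The submodule $\sll\otimes\sll_{j_1}^*\cdots\sll_{j_m}^*$ is a direct
summand of $M_2(P)$. It is isomorphic to ${\rm Hom}_{\kk}(\sll^{\otimes m},\sll)$, and our
element corresponds to $\Phi$. Suppose that $\Phi=N\varphi$, and let $\rho$ be an
equivariant right inverse of $\Phi$. Then ${\rm id}_{\sll}=N(\varphi\rho)$. Taking traces
gives $3=p\tr(\varphi\rho)=0$, which is false since $p\geq 5$.

(ii) The bracket induces an isomorphism $\Lambda^2\sll\to\sll$, and $\Lambda^2\sll$ is a
direct summand of $\sll\otimes\sll$. So the bracket is split, and so is its composition
with $\Phi\otimes\Phi'$.

(iii) Put $s=(p-3)/2$, so that $s\geq 1$. The quadratic form
$\kappa(U)=\frac12\tr(\ad U)^2$ on $\sll$ is invariant and nondegenerate. The eigenvalues
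of $\ad U$ are $0$ and $\pm\sqrt{\kappa(U)}$, so $\tr(\ad U)^{2s}=2\kappa(U)^s$.

Let $\Omega\in\sll\otimes\sll$ be the invariant tensor dual to $\kappa$, and let $L$ be the
corresponding Laplace operator. Over the algebraic closure we may take
$\kappa=y_1^2+y_2^2+y_3^2$ and $L=\sum\partial^2/\partial y_\alpha^2$. Then
$L\kappa^j=2j(2j+1)\kappa^{j-1}$.

The operator $\Psi(U_1,\ldots,U_{2s},\,\cdot\,)$ is the derivative of the polynomial map
$W\mapsto(\ad W)^{2s}$ in the directions $U_1,\ldots,U_{2s}$. Hence the equivariant
endomorphism $U\mapsto\Psi(\Omega^{\otimes s}\otimes U)$ of $\sll$ has trace
$$
L^s(2\kappa^s)=2\prod_{j=1}^s2j(2j+1)=2\,(p-2)!\neq 0.
$$
So it is not nilpotent. Since $\sll$ is indecomposable, this endomorphism is invertible,
and $\Psi$ is split. $\Box$

\begin{lem}\label{crit}
Let $H$ be a subgroup of $G_d$, where $d\in\{1,2\}$, and let $\Phi$ be split. Suppose that
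$H$ contains elements $1+\varepsilon_iW_i$, $i=1,2,\ldots$, such that:

(a) the $W_i$ are values of $\Phi$ on pairwise disjoint lists of distinct matrices $Z_j$;

(b) $\varepsilon_i\in E_0$ and $\varepsilon_1\cdots\varepsilon_l\neq 0$ for all $l$.

\noindent
Then $H$ is insoluble.
\end{lem}

{\bf Proof.} Each $W_i$, and each iterated bracket of the $W_i$, generates an ideal with
square zero. By (\ref{com}), the $m$-th derived subgroup of $H$ contains
$1+\varepsilon_1\cdots\varepsilon_{2^m}W$, where $W$ is the balanced iterated bracket of
$W_1,\ldots,W_{2^m}$. By parts (i) and (ii) of Lemma \ref{split}, $W\neq 0$ in $A$. So this
element of $A\otimes\EE_d$ is different from 1. $\Box$

\begin{prop}\label{s1}
The group $G_1^q$ is insoluble.
\end{prop}

{\bf Proof.} Fix $i$. Let $\gamma=1+\theta_1\eta_{2i}Z_i\in B_1$, and let $\delta\in D_1$
send $\theta_1$ to $(1+a_i)\theta_1$. Then $\delta^q=1$, and (\ref{pow}) gives
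$$
b=(\gamma\delta)^q=1+a_i^{q-1}\theta_1\eta_{2i}Z_i.
$$
Let $\tau\in D_1$ send $\theta_1$ to $\theta_1+\eta_{2i-1}$. The normal subgroup $G_1^q$
contains
$$
\tau b\tau^{-1}b^{-1}=1+a_i^{q-1}\eta_{2i-1}\eta_{2i}Z_i.
$$
Now apply Lemma \ref{crit} with $\Phi={\rm id}_{\sll}$. $\Box$

\begin{prop}\label{s2}
The group $G_2^p$ is insoluble.
\end{prop}

{\bf Proof.} Put $Z=Z_{p-2}$ and consider the following elements of $B_2$:
$$
\gamma=1+\theta_1\theta_2Z,\qquad\beta=(1+Z_1)\cdots(1+Z_{p-3}).
$$
Let $\delta\in D_2$ send $\theta_1,\theta_2$ to $\theta_1+\eta_1,\theta_2+\eta_2$. The
elements $\beta$ and $\delta$ commute, and $\delta^p=1$. A product of more than $p-3$
matrices from $Z_1,\ldots,Z_{p-3}$ is zero, so $\beta^p=1+(\beta-1)^p=1$.

The conjugation $u\mapsto\beta u\beta^{-1}$ equals $1+\nu$, where
$$
1+\nu=(1+\ad Z_1)\cdots(1+\ad Z_{p-3}).
$$
Therefore $\nu^{p-2}=0$ and $\nu^{p-3}Z=\Psi(Z_1,\ldots,Z_{p-3},Z)$. Since $Z$ generates an
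ideal with square zero, formula (\ref{pow}) with $x=\gamma$ and $y=\beta\delta$ gives
$$
(\gamma\beta\delta)^p=1+\sum_{m=0}^{p-1}(\theta_1+m\eta_1)(\theta_2+m\eta_2)
\sum_{j=0}^{p-3}{m\choose j}\nu^jZ.
$$
The sum of $m^l$ over $m\in\kk$ is $0$ for $0\leq l<p-1$ and is $-1$ for $l=p-1$. In the
last display, degree $p-1$ in $m$ is reached only by the term with $m^2\eta_1\eta_2$ and
$j=p-3$. Hence
$$
(\gamma\beta\delta)^p=1-\frac{1}{(p-3)!}\,\eta_1\eta_2\,\Psi(Z_1,\ldots,Z_{p-2}).
$$
Repeat this computation with disjoint sets of matrices $Z_j$ and of generators $\eta_j$. By
Lemma \ref{split}(iii), we may apply Lemma \ref{crit} with $\Phi=\Psi$. $\Box$

\medskip

Propositions \ref{e0}--\ref{e2}, \ref{s0}, \ref{s1} and \ref{s2} together prove
Theorem \ref{main}.

\section{The values of $f(n,p)$}
\hspace{\parindent}
{\bf Proof} of Theorem \ref{t2}. Every finite subset of $G^{p^r}$ lies in $F^{p^r}$ for some
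finite subgroup $F$ of $G$. So it is enough to bound the class of $H=G^{p^r}$ when $G$ is
finite.

Let $M$ be an elementary abelian normal section of $G$, regarded as a $\kk G$-module. The
Engel identity gives $(g-1)^n=0$ on $M$ for all $g\in G$. Since $n\leq p^r$, we get
$g^{p^r}-1=(g-1)^{p^r}=0$ on $M$. Thus $H$ centralizes every such section.

Take $c$ and $e$ from (\ref{bm}) and put $m=\max(c,e)+1$. The group
$W=\gamma_m(H)/\gamma_{2m}(H)$ is an abelian normal section of $G$. Its exponent is a power
of $p$ dividing $e$, so it divides $p^{m-1}$. As $H$ centralizes each factor
$W^{p^j}/W^{p^{j+1}}$, we have $[W,{}_{m-1}\,H]=1$. This says that
$\gamma_{2m-1}(H)\leq\gamma_{2m}(H)$. But $H$ is nilpotent, so $\gamma_{2m-1}(H)=1$. The
number $m$ depends only on $n$. $\Box$

\medskip

{\bf Proof} of Theorem \ref{t1}. By Theorem \ref{t2}, $f(n,p)\leq r$. Take $G=G_0$ in
case (i), noting that $q+2p-2=q+4$ for $p=3$. Take $G=G_1$ in case (ii) and $G=G_2$ in
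case (iii). By Theorem \ref{main}, $G$ is a locally finite $n$-Engel $p$-group and $G^q$ is
insoluble. For $j\leq r-1$ the subgroup $G^{p^j}$ contains $G^q$, so it is not nilpotent.
Hence $f(n,p)=r$. $\Box$

\medskip

{\bf Proof} of Corollary \ref{cor}. If $p<\sqrt n$, then
$p^{f(n,p)}\leq p^{r}<pn<n^2$. These primes therefore contribute at most $2\sqrt n\log n$
to the sum. If $\sqrt n\leq p\leq n$, then $f(n,p)\leq 2$ by Theorem \ref{t2}. By Theorem
\ref{t1}(iii), equality holds whenever also $5\leq p\leq n-3$. The first assertion now
follows from the prime number theorem in the form $\sum_{p\leq n}\log p\sim n$.

Finally, suppose that $e$ satisfies (\ref{bm}), and let $p^v$ be the $p$-part of $e$. For
every locally finite $n$-Engel $p$-group $G$, the subgroup $G^{p^v}=G^e$ is nilpotent of
class at most $c$. So $v\geq f(n,p)$ for all $p$, which gives the second assertion. $\Box$

\end{document}
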